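\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Total curvature of real Milnor fibres]{Total curvature of real Milnor fibres and sharpness of Risler's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Risler's inequality bounds the total absolute curvature of a real Milnor fibre by the number of critical points of a generic linear form on the complex Milnor fibre. It is known to be sharp for real plane branches. We prove that it is sharp for every plane curve singularity whose tangent cone is irreducible over $\R$, and that it is the best possible bound for every real analytic type of plane curve singularity. We also prove that this last statement fails in $\R^n$ for each $n\ge 3$.
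\end{abstract}

\maketitle

\section{Introduction}

Let $f:(\R^n,0)\to(\R,0)$, $n\ge2$, be an analytic function-germ whose complexification has an isolated singularity. Let $\mu$ be its Milnor number and $\mu'$ the Milnor number of a generic hyperplane section. By the formula of Teissier, L\^e and Greuel \cite{Teissier,Le,Greuel}, a generic linear form has
$$P(f)=\mu+\mu'$$
critical points on the complex Milnor fibre. Langevin \cite{Langevin} showed that $P(f)$ is, up to a universal constant, the limit of the total curvature of this fibre. For a plane curve of multiplicity $m$, we have $P(f)=\mu+m-1$.

A real singularity has many Milnor fibres. Let $f_\lambda$, $\lambda\in(\R^l,0)$, be a real analytic unfolding of $f$. We say that $\lambda$ is regular if the complex hypersurface $\{f_\lambda=0\}$ is non-singular in a fixed Milnor ball of $f$. In this case the real hypersurface $X_\lambda^\epsilon=f_\lambda^{-1}(0)\cap B_\epsilon$, $|\lambda|\ll\epsilon\ll1$, is a real Milnor fibre. We set
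$$\kappa(f)=\sup\ \lim_{\epsilon\to0}\ \limsup_{\lambda\to0}\ \frac{2}{s_{n-1}}\int_{X_\lambda^\epsilon}|K|,$$
where $K$ is the Gauss--Kronecker curvature, $s_{n-1}$ is the volume of $S^{n-1}$, $\lambda$ is regular and the supremum is taken over all unfoldings. Then
\begin{equation}\label{Risler}
\kappa(f)\le P(f).
\end{equation}
Risler \cite{Risler} proved this inequality for curves, by an argument that is valid in every dimension, and he showed that it is sharp for a real branch. It is natural to ask whether it is sharp for other singularities. Since $\kappa$ depends on the Euclidean structure and $P$ does not, there are two questions. When is \eqref{Risler} an equality? Is $P(f)$ the best bound for $\kappa$ that depends only on the real analytic type of $f$?

Let us mention the related results that we know of. For affine hypersurfaces of a given degree, Orevkov \cite{Orevkov} proved that the global analogue of \eqref{Risler} is sharp, and a tropical version was obtained by Bertrand, L\'opez de Medrano and Risler \cite{BLR}. In these works no singularity is prescribed. For a prescribed curve singularity, the local Harnack bound need not be attained \cite{KOS}. On the other hand, A'Campo \cite{ACampo} and Gusein-Zade \cite{GuseinZade} constructed deformations with the maximal number of real nodes when all the branches are real. Their theorem was extended to many curves with conjugate branches by Leviant and Shustin \cite{LS}, and recently to all curves by Portilla Cuadrado \cite{Portilla}. The existence of such a deformation does not give equality in \eqref{Risler}, because the curvature obtained from a node depends on its angle. It is maximal only in the limit where this angle tends to $0$.

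In this paper we answer the second question in every dimension, and we give a general sufficient condition for the first one. Let $n=2$. We write the initial form of $f$ as a product of powers of pairwise non-proportional forms that are irreducible over $\R$, and we denote by $d_1,\ldots,d_s$ the degrees of these powers. From our main estimate (Theorem \ref{MainTh}) we deduce (Corollary \ref{Fixed}) that
$$P(f)-\sum_{i<j}d_id_j\ \le\ \kappa(f)\ \le\ P(f).$$
So the defect in Risler's inequality is bounded in terms of the tangent cone alone. It vanishes if $s=1$, whatever the number of branches and whether they are real or not. The lower bound is attained for $f=xy$. We also obtain (Corollary \ref{Type}) that for every plane curve singularity,
$$\sup_{L\in GL_2(\R)}\kappa(f\circ L)=P(f).$$
In higher dimensions the answer is negative. For $n\ge3$ and
$$F=(x_1^2+x_2^2+x_3^2)^2+(x_1^2-x_2^2)^2+x_3^5\pm x_4^2\pm\cdots\pm x_n^2,$$
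we prove (Theorem \ref{Higher}) that $P(F)=40$, whereas $\kappa(F\circ\Phi)\le38$ for every germ $\Phi$ of real analytic diffeomorphism. We do not determine the exact value of $\kappa(f)$ for a fixed Euclidean structure when $s\ge2$.

Two constructions in our proof come from the theory of real morsifications. The translation of a strict transform before blowing it down is due to A'Campo \cite{ACampo}. The deformation of a pair of conjugate branches into an annulus is the method of \cite{LS} and, in general, of the trace map of \cite{Portilla}. We prove what we need about them, since we have to control the angles.

Section 2 contains general lemmas on $\kappa$. In Section 3, we deform the branches with non-real tangents. The results on curves are proved in Section 4, and the counterexamples are given in Section 5.

\section{Lemmas on the total curvature}

For $v\in S^{n-1}$, let $N_\lambda^\epsilon(v)$ be the number of critical points of $x\mapsto\langle v,x\rangle$ in the interior of $X_\lambda^\epsilon$. The area formula for the Gauss map gives the classical equality (see \cite{ChernLashof})
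\begin{equation}\label{Exchange}
\frac{2}{s_{n-1}}\int_{X_\lambda^\epsilon}|K|=\frac1{s_{n-1}}\int_{S^{n-1}}N^\epsilon_\lambda(v)\,dv.
\end{equation}
For generic $v$ and for regular parameters $\lambda\to0$, exactly $P(f)$ complex critical points, counted with multiplicity, tend to the origin. We call them the polar points of $v$.

\begin{lemma}\label{Upper}
Let $N$ be an integer. Assume that in every unfolding of $f$, every sequence of regular parameters tending to $0$ has a subsequence $(\lambda_k)$ with the following property: for almost all $v$, at most $N$ polar points of $v$ are real when $k$ is large. Then $\kappa(f)\le N$.
\end{lemma}

\begin{proof}
The finite values of $N_\lambda^\epsilon(v)$ are uniformly bounded, because they are the cardinalities of the fibres of a bounded subanalytic family. Let $J$ be a compact set of generic directions whose complement has small measure. If $\epsilon$ is small, no $v\in J$ is normal to $f^{-1}(0)$ at a point of $B_\epsilon\setminus\{0\}$. So for $v\in J$ and $\lambda$ small, $N_\lambda^\epsilon(v)$ only counts real polar points. We take a sequence that realizes the upper limit for this $\epsilon$, and we apply \eqref{Exchange} and Fatou's lemma to the subsequence given by the hypothesis.
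\end{proof}

Taking $N=P(f)$ gives \eqref{Risler}. From now until the end of Section 4, we assume that $n=2$. A curve means a reduced complex curve defined by a real equation. If $z$ is a real singular point of a curve $C$, we write $\kappa(C,z)$ and $P(C,z)$ for the invariants of the germ at $z$. The normalizing factor $2/s_1$ is $1/\pi$.

If the lengths and the total curvatures of a family of real curves are bounded, then diffeomorphisms that tend to the identity in the $C^2$ topology change the total curvatures by a quantity that tends to $0$. Hence $\kappa$ can be computed in any versal unfolding. We refer to \cite{GLS} for versality; its proof is compatible with complex conjugation.

One-parameter unfoldings also give the same supremum. Indeed, the $N_\lambda^\epsilon$ are step functions with a bounded number of steps. Along a subsequence of any sequence $\lambda_k\to0$, they are therefore equal to a fixed function on a finite union $J$ of closed arcs whose complement has measure as small as we wish. The set of regular $\lambda$ that give this function on $J$ is subanalytic, and the Curve Selection Lemma applies to it.

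\begin{lemma}\label{Node}
If $(C,0)$ is a node with two real branches that meet at the angle $\vartheta\in\,]0,\pi/2]$, then $\kappa(C,0)=2-2\vartheta/\pi$.
\end{lemma}

\begin{proof}
The unfolding $f-\lambda$ is versal. After a dilation by $|\lambda|^{-1/2}$, its fibres converge to a hyperbola, and the two polar points of a generic direction converge to those of the hyperbola. According to the sign of $\lambda$, this hyperbola has total curvature $2\vartheta$ or $2(\pi-\vartheta)$.
\end{proof}

The next lemma allows us to smooth a singularity in several steps.

\begin{lemma}\label{Additivity}
Let $C_k$ be members of an unfolding of $(C,0)$ whose parameters tend to $0$. Assume that all the singular points $z$ of $C_k$ near the origin are real. Let $\Gamma_k$ be a union of arcs in the regular real part of $C_k$, which shrinks to the origin as $k\to\infty$. Then
$$\kappa(C,0)\ge\limsup_{k\to\infty}\Big(\frac1\pi\int_{\Gamma_k}|K|+\sum_z\kappa(C_k,z)\Big).$$
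\end{lemma}

\begin{proof}
We enlarge the unfolding by adding all the real polynomials of degree at most $\mu$. Let us fix $k$ large. The sum of the Tjurina numbers of the points $z$ is at most $\mu$, so these polynomials map onto the direct sum of the Tjurina algebras. Hence the enlarged family is versal for the multigerm of $C_k$ at its singular points. It follows that arbitrary small smoothings of the germs $(C_k,z)$ are realized simultaneously in this family, up to local changes of coordinates close to the identity.

Take small disjoint discs around the points $z$. We obtain regular parameters, arbitrarily close to the parameter of $C_k$, for which the disc around $z$ contributes at least $\kappa(C_k,z)$, up to an arbitrarily small error. Outside the discs, the corresponding curves converge smoothly to $C_k$. We let the discs shrink, and then we let $k$ tend to infinity.
\end{proof}

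\begin{lemma}\label{Count}
Let $(C,0)$ have multiplicity $m$, let $C'$ be a nearby member of an unfolding, taken in a Milnor ball of $C$, and let $\widetilde{C'}$ be its normalization. If $m_z$ and $r_z$ are the multiplicity and the number of branches of $C'$ at a singular point $z$, then
$$P(C,0)=\sum_zP(C',z)+m-\chi(\widetilde{C'})-\sum_z(m_z-r_z).$$
\end{lemma}

\begin{proof}
By Milnor's formula $\mu_z=2\delta_z-r_z+1$ \cite{Milnor}, we have $P(C',z)=2\delta_z+m_z-r_z$. A smoothing of $C'$ is a Milnor fibre of $C$. It is obtained from $\widetilde{C'}$ by replacing $r_z$ discs with a surface of Euler characteristic $1-\mu_z$, for each $z$. Therefore $1-\mu=\chi(\widetilde{C'})-2\sum_z\delta_z$, and the formula follows.
\end{proof}

\section{Branches with non-real tangents}

Let $(C,0)$ be a germ of multiplicity $m$ which is not tangent to $\{x=0\}$. Its initial form is proportional to $\prod_{i=1}^m(y-a_ix)$, and we call $a_1,\ldots,a_m\in\C$ its slopes. We say that two slopes are independent if they are neither equal nor conjugate.

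\begin{definition}
Orthonormal coordinates $(x,y)$ are adapted to $(C,0)$ if $\{x=0\}$ is not tangent to $C$ and if independent slopes have distinct real parts.
\end{definition}

Adapted coordinates exist. Indeed, the line $\{y=(\re a)x\}$ is the orthogonal of the vertical direction for the real quadratic form $(y-ax)(y-\bar ax)$. Two non-proportional quadratic forms give the same orthogonal for at most two directions, because their Jacobian is a non-zero quadratic form.

With a slope $a$, we associate the arc
$$\gamma_a(\theta)=\big(\cos\theta,\ \re(ae^{i\theta})\big),\qquad 0\le\theta\le\pi.$$
If $a$ is real, it is a segment of the line $\{y=ax\}$. Otherwise $\gamma_a$ and $\gamma_{\bar a}$ are the two halves of an ellipse $E_a$ centered at the origin. If $\re a\ne\re a'$, the arcs $\gamma_a$ and $\gamma_{a'}$ meet exactly once, at an interior point. We denote by $\vartheta(a,a')\in[0,\pi/2]$ their angle at this point. In adapted coordinates, we set
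$$\Theta(C,0)=\sum\vartheta(a_i,a_j),$$
where the sum is taken over the pairs $i<j$ such that $a_i$ and $a_j$ are independent. If all the tangents are real, $\Theta(C,0)$ is the sum of the angles between the tangent lines, counted with multiplicity, and it does not depend on the coordinates.

Now let $(A,0)$ be a germ, not tangent to $\{x=0\}$, whose real slopes are simple. Its branches with a real tangent are real, smooth and pairwise transverse. The other ones come in conjugate pairs
$$t\mapsto(t^d,\psi(t)),\qquad t'\mapsto(t'^d,\bar\psi(t')),$$
where the bar denotes conjugation of the coefficients. For $\rho>0$ small, we define $A_\rho$ by keeping the real branches and by replacing each conjugate pair with the image of the annulus $\{tt'=\rho^{2/d}\}$ under the map
$$(t,t')\mapsto\big(t^d+t'^d,\ \psi(t)+\bar\psi(t')\big).$$
The real part of this annulus is the circle $\{t'=\bar t\}$. The first coordinate has degree $2d$ on the annulus, and the symmetric functions of the second coordinate on its fibres define a Weierstrass polynomial. In this way the curves $A_\rho$ form a real analytic unfolding of $A$, whose parameter is a root of $\rho$.

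After the dilation by $1/(2\rho)$, each real branch converges to its tangent line, and each circle converges smoothly to an ellipse $E_a$ described $d$ times.

\begin{lemma}\label{Trace}
For $\rho>0$ small, the following properties hold.
\begin{enumerate}
\item The curve $A_\rho$ is reduced. Its normalization consists of a disc for each real branch of $A$ and an annulus for each conjugate pair.
\item Its singular points are real, and its branches at these points are real and smooth.
\item After the dilation by $1/(2\rho)$, the pairs formed by a singular point and a tangent line at this point tend to a finite set as $\rho\to0$.
\item If the coordinates are adapted, then $\limsup_{\rho\to0}\sum_z\Theta(A_\rho,z)\le\Theta(A,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_1,\ldots,\varphi_m$ be the Puiseux roots of $A$, with slopes $a_1,\ldots,a_m$. For $j\ne k$, we write $\varphi_j(x)-\varphi_k(x)=c_{jk}x^{q_{jk}}+\cdots$ with $c_{jk}\ne0$. On an annulus, the equation $x=2\rho\cos\theta$ means that $t^d=\rho e^{\pm i\theta}$. So the points of $A_\rho$ over $x=2\rho\cos\theta$ have the ordinates
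$$y_j(\theta)=\begin{cases}\varphi_j(2\rho\cos\theta)&\hbox{if $a_j$ is real,}\\ \varphi_j(\rho e^{i\theta})+\bar\varphi_j(\rho e^{-i\theta})&\hbox{otherwise,}\end{cases}$$
where $(\rho e^{\pm i\theta})^q$ stands for $\rho^qe^{\pm iq\theta}$. These functions are real for real $\theta$. Uniformly on compact subsets of $\C$, we have
\begin{equation}\label{Limit}
\rho^{-q_{jk}}\big(y_j(\theta)-y_k(\theta)\big)\longrightarrow c_{jk}e^{iq_{jk}\theta}+\bar c_{jk}e^{-iq_{jk}\theta}.
\end{equation}
Here we use that $q_{jk}=1$ when $a_j$ or $a_k$ is real. In particular the $y_j$ are distinct, which proves (1).

Let $\Delta_\rho(x)$ be the discriminant of the Weierstrass polynomial of $A_\rho$. It has $Q=\sum_{j\ne k}q_{jk}$ zeros near $0$. Up to sign, the function $\rho^{-Q}\Delta_\rho(2\rho\cos\theta)$ converges to the product of the limits in \eqref{Limit}. This product is entire, even and $2\pi$-periodic, and it grows like $e^{Q|\im\theta|}$, so it is a polynomial of degree $Q$ in $\cos\theta$. By Hurwitz's theorem, all the $Q$ zeros of $\Delta_\rho$ are of the form $2\rho\cos\theta$, with $\theta$ in a fixed compact set.

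Such a $\theta$ is a zero of some $y_j-y_k$. The zeros of the limit in \eqref{Limit} are real and simple. Near each of them $y_j-y_k$ has exactly one zero, which is real because $y_j-y_k$ is real on $\R$. Hence the zeros of $\Delta_\rho$ lie in $[-2\rho,2\rho]$. All the points of the normalization over this interval are real. The parametrization is an immersion at these points, by the convergence of the circles to ellipses. This proves (2).

The singular points correspond to values $\theta\in[0,\pi]$ that tend to the finitely many zeros of the limits in \eqref{Limit}. The dilated arcs $\theta\mapsto(\cos\theta,y_j(\theta)/2\rho)$ and their tangent lines converge to the arcs $\gamma_{a_j}$ and their tangent lines. This proves (3).

Finally, two branches at a singular point come from two of these arcs. If $a_j$ and $a_k$ are independent, the two arcs meet once, at an angle that tends to $\vartheta(a_j,a_k)$. If $a_j=a_k$, they meet a bounded number of times, at angles that tend to $0$. The same is true if $a_j=\bar a_k\ne a_k$, because they can only meet near $\theta=0$ and $\theta=\pi$, where both limit tangents are vertical. This proves (4).
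\end{proof}

\section{Sharpness for plane curves}

We first treat the multiple real tangents. The point of the following lemma is that the singular points created in a blown-up surface become almost flat in the plane.

\begin{lemma}\label{BlowUp}
Let $(C,0)$ be a germ with a multiple real slope, in adapted coordinates. There is a sequence of curves $C_k$ in an unfolding of $C$, with parameters tending to $0$, and an integer $e\ge0$ such that:
\begin{enumerate}
\item the singular points of $C_k$ are real, the origin is one of them, and $P(C_k,z)<P(C,0)$ for each of them;
\item the coordinates are adapted to $(C_k,0)$, and $\Theta(C_k,0)\to\Theta(C,0)$;
\item at the singular points $z\ne0$ all the tangents are real, and $\sum_{z\ne0}\Theta(C_k,z)\to0$;
\item $P(C,0)=e+\sum_zP(C_k,z)$;
\item the regular real part of $C_k$ contains a union of arcs $\Gamma_k$ that shrinks to the origin and has total curvature at least $\pi e$.
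\end{enumerate}
\end{lemma}

\begin{proof}
We blow up the origin. Then, as long as it is possible, we blow up a real point at which the reduced total transform of $C$ does not have normal crossings. This process stops by embedded resolution. It has at least two steps, because there is a multiple real slope. Let $p$ be the last center, and let $\sigma$ be the composition of the previous blow-ups.

At $p$, the exceptional divisor $D$ of $\sigma$ has $\nu$ real components, with $\nu=1$ or $2$. Let $A$ be the germ at $p$ of the strict transform of $C$. Since $p$ is the last center, the real tangents of $A\cup D$ at $p$ are simple. We write $C=\sigma(A)\cup B$, where $B$ is the union of the other branches. We choose real coordinates $(u,w)$ at $p$ in which $D$ is $\{u=0\}$ or $\{uw=0\}$. As $\{x=0\}$ is not tangent to $C$, we have
$$x\circ\sigma=u^\alpha w^\beta\cdot\hbox{unit},\qquad y\circ\sigma=(x\circ\sigma)\,h,$$
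where $\alpha>0$, $\beta>0$ if $\nu=2$, $\beta=0$ if $\nu=1$, and $h$ is analytic. The number $a=h(p)$ is a real slope of $C$.

We construct $A_\rho$ as in Section 3, using generic real linear combinations of $u$ and $w$ as coordinates. For $R\in GL_2(\R)$ close to the identity and $\tau\in\R^2$ small, we set
$$A'=R(A_\rho)+2\rho\tau,\qquad C'=\sigma(A')\cup B.$$
The function $x\circ\sigma$ is finite on $A$. So the symmetric functions of $y\circ\sigma$ on its fibres in $A'$ give an equation of $\sigma(A')$, and the curves $C'$ belong to a real analytic unfolding of $C$.

Let us fix $R$ and $\tau$, dilate by $1/(2\rho)$ and let $\rho$ tend to $0$. The real part of $A'$ converges to a union of lines transverse to $D$ and of ellipses that surround $p$. By Lemma \ref{Trace}, its singular points and their tangent lines tend to finitely many pairs, each formed by a point $(u_0,w_0)$ and a direction $(\xi_u,\xi_w)$. We choose $R$ generic, so that $\xi_u\ne0$ for all these pairs. Then we choose $\tau$ generic, so that the limit lines avoid $p$, the points $(u_0,w_0)$ avoid the axes, and
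\begin{equation}\label{Generic}
\alpha\frac{\xi_u}{u_0}+\beta\frac{\xi_w}{w_0}\ne0
\end{equation}
for all the pairs. We now check the five properties as $\rho\to0$. The sequence $C_k$ is obtained by letting $(R,\tau)$ tend to $({\rm Id},0)$, with $\rho$ small enough at each step.

A real branch of $A$ gives an arc that crosses $D$ at $\nu$ points. A conjugate pair of branches of multiplicity $d$ gives a circle that crosses $D$ at $2d\nu$ points. These numbers add up to the intersection number of $A$ and $D$ at $p$. So all the points of $A'\cap D$ are real, and they are smooth points of $A'$. The branches of $\sigma(A')$ at the origin are the images of the germs of $A'$ at these points. Their slopes are values of $h$, hence they are real and tend to $a$. Their multiplicities add up to that of $\sigma(A)$, because $x\circ\sigma$ vanishes only on $D$. Thus $(C',0)$ has multiplicity $m$, and its slopes are those of $C$, except that some copies of $a$ are replaced with nearby real numbers. This gives (2).

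The map $\sigma$ is an isomorphism outside its exceptional divisor, and the strict transform of $B$ avoids a neighbourhood of $p$. So the other singular points of $C'$ are the images of those of $A'$. They are real and their branches are real and smooth. If $\xi$ is a unit tangent vector to a branch of $A'$ at a singular point, the image of this branch has the slope
$$\frac{d(y\circ\sigma)(\xi)}{d(x\circ\sigma)(\xi)}=h+\frac{dh(\xi)}{d\log(x\circ\sigma)(\xi)}.$$
By \eqref{Generic}, the last denominator has the exact order $1/\rho$. Hence all these slopes tend to $a$. The number of these branches is bounded, and (3) follows.

Let $r_1$ be the number of real branches of $A$, let $b$ be the number of its conjugate pairs, and let $d^{(1)},\ldots,d^{(b)}$ be the multiplicities of the branches in these pairs. The points of $A'\cap D$ cut out
$$e=r_1(\nu-1)+\sum_{j=1}^b2d^{(j)}\nu$$
arcs with both ends on $D$ in the real part of the normalization. The map $\sigma$ sends each of them to a small loop based at the origin and immersed away from its ends. By Rolle's theorem, every linear form has a critical point inside such a loop. As in \eqref{Exchange}, the loop has total curvature at least $\pi$. This gives (5).

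If $C$ has $r$ branches, then $\chi(\widetilde{C'})=r-2b$, and $(C',0)$ has $r+e-2b$ branches. We have $m_z=r_z$ at the other singular points. So Lemma \ref{Count} gives
$$P(C,0)-\sum_zP(C',z)=m-(r-2b)-\big(m-(r+e-2b)\big)=e,$$
which is (4).

It remains to prove the strict inequalities in (1). For $z\ne0$, they follow from (4) and $P(C',0)>0$. For $z=0$, the inequality follows from (4) if $e>0$. If $e=0$, then $\nu=1$ and $b=0$. Since $A\cup D$ does not have normal crossings, $A$ has at least two branches. Then $C'$ has a singular point $z\ne0$, and (4) applies again.
\end{proof}

\begin{theorem}\label{MainTh}
For every real plane curve singularity $(C,0)$, in any adapted coordinates, we have
$$\kappa(C,0)\ \ge\ P(C,0)-\frac2\pi\,\Theta(C,0).$$
\end{theorem}

\begin{proof}
We argue by induction on $P(C,0)$, and we distinguish three cases.

Assume first that all the slopes are real and simple. Then $P(C,0)=m(m-1)$. Small generic translations of the branches give $m(m-1)/2$ real nodes, whose angles tend to the angles between the tangent lines. We conclude with Lemma \ref{Node} and Lemma \ref{Additivity}.

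Assume next that the real slopes are simple and that some slope is not real. We apply Lemma \ref{Trace} to $A=C$. Let $e>0$ be the number of non-real slopes, counted with multiplicity. The normalization of $A_\rho$ has Euler characteristic $m-e$, and its local branches at the singular points are smooth. By Lemma \ref{Count},
$$P(C,0)=e+\sum_zP(A_\rho,z).$$
So the induction hypothesis applies to the singular points of $A_\rho$. A circle that converges to an ellipse described $d$ times has a total curvature that tends to $2\pi d$. Hence the total curvature of all the circles tends to $\pi e$. By Lemma \ref{Additivity} and Lemma \ref{Trace} (4),
$$\kappa(C,0)\ge\limsup_{\rho\to0}\Big(e+\sum_zP(A_\rho,z)-\frac2\pi\sum_z\Theta(A_\rho,z)\Big)\ge P(C,0)-\frac2\pi\,\Theta(C,0).$$

Finally, assume that there is a multiple real slope. We take the curves $C_k$ of Lemma \ref{BlowUp}. By (1), the induction hypothesis applies to their singular points. By (4), (5) and Lemma \ref{Additivity},
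$$\kappa(C,0)\ge\limsup_{k\to\infty}\Big(P(C,0)-\frac2\pi\sum_z\Theta(C_k,z)\Big).$$
We conclude with (2) and (3).
\end{proof}

\begin{corollary}\label{Fixed}
Let $f$ define a real plane curve singularity, and let $d_1,\ldots,d_s$ be as in the introduction. Then
$$P(f)-\sum_{i<j}d_id_j\le\kappa(f)\le P(f).$$
In particular, Risler's inequality is an equality if the initial form of $f$ is proportional to a power of a linear form or of a definite quadratic form. In all cases $\kappa(f)\ge P(f)/2$, and the constant $1/2$ is optimal.
\end{corollary}

\begin{proof}
There are $\sum_{i<j}d_id_j$ pairs of independent slopes, and each angle $\vartheta$ is at most $\pi/2$. This gives the first assertion. Moreover $\mu\ge(m-1)^2$, so $P(f)\ge m(m-1)\ge2\sum_{i<j}d_id_j$. For $f=xy$, we have $P(f)=2$, and $\kappa(f)=1$ by Lemma \ref{Node}.
\end{proof}

\begin{corollary}\label{Type}
For every real plane curve singularity, we have
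$$\sup_{L\in GL_2(\R)}\kappa(f\circ L)=P(f).$$
\end{corollary}

\begin{proof}
We take adapted coordinates and we apply the map $(x,y)\mapsto(x,\eta y)$, $\eta>0$, to the curve. The slopes are multiplied by $\eta$, the coordinates remain adapted, and $\gamma_a$ is sent to $\gamma_{\eta a}$. Two arcs with independent slopes meet at an interior point, where their tangents are not vertical. So their angle tends to $0$ with $\eta$, and so does $\Theta$.
\end{proof}

\section{Counterexamples in higher dimensions}

In this section, $x=(x_1,x_2,x_3)$ and
$$g(x)=x_1^2+x_2^2+x_3^2+i(x_1^2-x_2^2),\qquad f=f_4+f_5,\qquad f_4=g\bar g,\qquad f_5=x_3^5.$$
The quadratic form $g$ is non-degenerate and has no real zero except $0$. The conics $\{g=0\}$ and $\{\bar g=0\}$ meet transversally at the four points $[1:\pm1:\pm i\sqrt2]$. These are the nodes of the quartic $\{f_4=0\}$. None of them is real, and $f_5$ does not vanish at any of them. For $n\ge3$ and for any choice of signs, we set
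$$F(x,w)=f(x)\pm w_1^2\pm\cdots\pm w_{n-3}^2.$$
By Iomdin's formula \cite{Iomdin}, the singularity is isolated and $\mu=3^3+4=31$. A generic hyperplane section is an ordinary quadruple point of a plane curve, up to the addition of squares, so $\mu'=9$. Hence $P(F)=40$.

We begin with the polynomials that will appear as limits of rescaled Milnor fibres.

\begin{lemma}\label{Quartic}
Let $H$ be a real polynomial with leading form $f_4$ and without real point of multiplicity $4$. Assume that each of the four nodes is a point at infinity of a curve of singular points of $\{H=0\}$. Then for almost every real linear form $\ell$, the system $H=0$, $dH\wedge d\ell=0$ has an isolated solution that is not real.
\end{lemma}

\begin{proof}
The polynomial $H$ is reduced, and its singular locus contains a curve of degree at least $4$. So a generic plane section is a quartic with at least four singular points, and it is reducible. By Bertini's theorem, $H$ is reducible. Since $g$ and $\bar g$ are irreducible and $H$ is real, we get $H=G\bar G$ with
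$$G(x)=g(x-a)+c,\qquad a\in\C^3,\quad c\in\C.$$
It is enough to find an isolated solution of $G=0$, $dG\wedge d\ell=0$ at which $\bar G\ne0$. Indeed, such a point is not real, since $G$ and $\bar G$ have the same real zeros.

If $c\ne0$, the quadric $\{G=0\}$ is smooth and has two tangent planes parallel to a generic plane. The points of the curve $\{G=\bar G=0\}$ only give a one-dimensional family of tangent planes. So the two points of tangency are suitable, for $\ell$ outside a proper algebraic subset.

If $c=0$, the point $a$ is not real, for otherwise it would be a real point of multiplicity $4$ of $H$. Then $\bar G(a)=\bar g(a-\bar a)=-4\bar g(\im a)\ne0$. The point $a$ is an isolated solution as soon as $g$ is non-degenerate on the kernel of $\ell$.
\end{proof}

\begin{theorem}\label{Higher}
For every $n\ge3$ and every germ $\Phi$ of real analytic diffeomorphism of $(\R^n,0)$, we have
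$$\kappa(F\circ\Phi)\le38<40=P(F).$$
\end{theorem}

\begin{proof}
Let us consider a sequence of regular parameters tending to $0$ in an unfolding of $F\circ\Phi$. We will find a subsequence such that, for almost all $v$, some polar point of $v$ is not real when $k$ is large. Its conjugate is also a polar point, so the theorem will follow from Lemma \ref{Upper}.

By the splitting lemma with parameters, there are real analytic coordinates $(x,w)$, depending on the parameter, in which our functions are
$$F_k(x,w)=f^k(x)\pm w_1^2\pm\cdots\pm w_{n-3}^2,$$
with $f^k\to f$ uniformly on a complex neighbourhood of $0$.

We first choose a scale. For $p$ in a small closed real ball centered at $0$, let
$$r_k(p)=\max_{|\alpha|\le3}|\partial^\alpha f^k(p)|^{1/(4-|\alpha|)}.$$
Let $r_k$ be the minimum of this function, attained at $p_k$. We have $r_k>0$ because $\{F_k=0\}$ is non-singular. Moreover $r_k\le r_k(0)\to0$, and so $p_k\to0$. After passing to a subsequence, the functions
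$$H_k(x)=r_k^{-4}f^k(p_k+r_kx)$$
converge uniformly on compact subsets of $\C^3$ to a real polynomial $H$ with leading form $f_4$. By the minimality of $r_k$, we have $\max_{|\alpha|\le3}|\partial^\alpha H|\ge1$ on $\R^3$. Hence $H$ has no real point of multiplicity $4$. This subsequence does not depend on $v$.

In the coordinates $(x,w)$, the linear form defined by $v$ becomes a real analytic function $\ell_k$, and $\ell_k$ converges to a function $\ell_\infty$. The linear form $\ell=d_x\ell_\infty(0)$ on $\R^3$ depends linearly and surjectively on $v$. We may assume that it is generic, and in particular that it does not vanish at the four nodes. We choose real linear coordinates on $\R^3$ in which $\ell$ is the third coordinate.

The polar points are given by $F_k=0$ and $dF_k=s\,d\ell_k$ for some $s\in\C$. We eliminate $s=\partial_3f^k/\partial_3\ell_k$. By the implicit function theorem, the equations $\pm2w_j=s\,\partial\ell_k/\partial w_j$ then give each $w_j$ as a holomorphic function of $x$ divisible by $\partial_3f^k$. We are left with a system
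\begin{equation}\label{Polar1}
\partial_1f^k=a_k\,\partial_3f^k,\qquad\partial_2f^k=a'_k\,\partial_3f^k,
\end{equation}
\begin{equation}\label{Polar2}
f^k+b_k(\partial_3f^k)^2=0.
\end{equation}
The functions $a_k$, $a_k'$ and $b_k$ are holomorphic and converge near $0$, and the limits of $a_k$ and $a_k'$ vanish at $0$. After the substitution $x\mapsto p_k+r_kx$ and the division by $r_k^3$ and $r_k^4$ respectively, this system converges to
$$\partial_1H=\partial_2H=H=0.$$

If $H$ satisfies the hypothesis of Lemma \ref{Quartic} on the nodes, the limit system has an isolated non-real solution. An isolated solution of three holomorphic equations in three unknowns persists under small perturbations. This gives a non-real polar point for $k$ large.

Otherwise, some node $[\omega]$ is not a point at infinity of a curve of singular points of $\{H=0\}$. We normalize $\omega\in\C^3$ by $\ell(\omega)=1$, and we look for solutions of the form
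$$x=p_k+c(\omega+\eta),\qquad c\in\C,\quad\eta\in\C^2\times\{0\}.$$
The restriction of $f_4$ to $\{\ell=1\}$ has a non-degenerate critical point at $\omega$. We fix a small closed ball of vectors $\eta$ in which it is the only critical point, and in which $[\omega+\eta]$ is never real.

If $M$ is large, $\delta$ is small and $k$ is large, the functions $x\mapsto c^{-4}f^k(p_k+cx)$ are uniformly close to $f_4$ near $\omega$ for all $c$ in the annulus $Mr_k\le|c|\le\delta$. So \eqref{Polar1} has a unique solution $\eta_k(c)$ in our ball, and it is holomorphic on this annulus. Let $h_k(c)$ be the value of the left-hand side of \eqref{Polar2} at the corresponding point. We compare the winding numbers of $h_k$ on two circles.

For $c$ fixed, $h_k$ and $\eta_k$ converge to the functions $h$ and $\eta$ defined in the same way from $f$. We have $\eta(c)=O(c)$, so $f_4(\omega+\eta(c))=O(c^2)$ and
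$$h(c)=f_5(\omega)c^5+O(c^6).$$
Therefore, if $\delta$ is small and $k$ is large, $h_k$ has winding number $5$ on $\{|c|=\delta\}$.

On the other hand, $r_k^{-4}h_k(r_kc)$ converges for $|c|\ge M$ to $h_\infty(c)=H(\gamma(c))$, where $\gamma(c)$ is a critical point of $H$ on $\{\ell=c\}$ and $\gamma(c)/c\to\omega$ as $c\to\infty$. We have $h_\infty'=\partial_3H\circ\gamma$. If $h_\infty$ were identically zero, $\gamma$ would be a curve of singular points of $\{H=0\}$ tending to $[\omega]$, which is excluded. Furthermore $h_\infty(c)/c^4\to f_4(\omega)=0$. So $h_\infty$ is a non-zero meromorphic function at infinity, with a pole of order at most $3$. It follows that for some $M'\ge M$ and for $k$ large, $h_k$ has winding number at most $3$ on $\{|c|=M'r_k\}$.

By the argument principle, $h_k$ has a zero $c_k$ between the two circles. We have $c_k\to0$ because $h$ does not vanish for $0<|c|\le\delta$. The point $p_k+c_k(\omega+\eta_k(c_k))$ is therefore the $x$-component of a polar point. It is not real, since $p_k$ is real, $c_k\ne0$ and $[\omega+\eta_k(c_k)]$ is not real.
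\end{proof}

\end{document}
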